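\documentclass[prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\Ka}{{\cal K}}
\newcommand{\lP}{\ell_{_\mathrm{Pl}}}
\newcommand{\nT}{n_{_\mathrm{T}}}

\begin{document}

\title{Gravitational waves in perfect fluid quantum cosmologies:\\
general wave functions and stability of the closed model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain the long wavelength gravitational wave spectrum of a flat
perfect fluid quantum cosmology for every background wave function of
finite energy and finite spread. Almost every Bohmian trajectory gives
$\nT=12\omega/(1+3\omega)$, with an amplitude that we find in closed
form and that is constrained by a state independent sum rule. We also
prove that the cyclic closed radiation model, previously reported to be
unstable, is linearly stable against all tensor perturbations.
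\end{abstract}

\maketitle

\section{Introduction}

Quantum cosmological models with a perfect fluid replace the initial
singularity by a bounce, and in the de Broglie--Bohm interpretation they
supply an actual trajectory for the scale factor~\cite{back}. Tensor
perturbations propagate on this trajectory according to their usual
equation~\cite{MFB,tens}, starting from the vacuum in the remote
contracting phase. The resulting prediction involves the wave function
of the background, for which there is no accepted selection principle.
One therefore needs to know which features of the spectrum depend on
this choice.

Peter, Pinho and Pinto-Neto~\cite{PPP} treated a Gaussian wave function
with one factor ordering. For flat sections and an equation of state
parameter $-\frac13<\omega<1$, piecewise matching and numerical
integration led them to the index $\nT=12\omega/(1+3\omega)$, which also
arises in classical power law contractions~\cite{sta}. For closed
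sections and radiation, they concluded that the amplification at
successive bounces eventually makes any perturbation nonlinear.
Trajectories of the same type were later used for scalar
modes~\cite{scal}, for the present stochastic background~\cite{Bess},
and in affine quantization~\cite{BGM}. The dependence on the background
state has been approached through examples. Ma{\l}kiewicz and
Miroszewski~\cite{MM}, who work with expectation values, estimated the
effect of the spread of a wave packet in a WKB approximation. Closest to
the present work, Mazde, Mickel and Peter~\cite{MMP} followed
numerically the trajectories of superpositions of two coherent states,
and found that the tensor spectrum can differ appreciably from that of a
single state. We know of no corresponding result for a general state.

Here we treat all wave functions of finite energy and finite spread, for
a one parameter family of quantizations that contains those of
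Refs.~\cite{PPP,MMP}. We prove that the infrared index is the same for
all of them, and we obtain the exact leading amplitude with an error
estimate. The state enters only through two numbers attached to the
trajectory. One is distributed as the energy, and the other has an
average that does not depend on the state. This gives bounds on the
amplitude which no superposition can evade. For the closed model of
Ref.~\cite{PPP}, we show that every tensor harmonic lies strictly inside
a stability band, however deep the bounce, so that the reported
instability does not occur.

Section~\ref{sec:mode} fixes the mode equation and the notation.
Section~\ref{sec:traj} establishes the properties shared by the
trajectories of all states. The spectrum, the sum rule and the stability
of the closed model are derived in Sec.~\ref{sec:prop}, and
Sec.~\ref{sec:conc} discusses the scope of the results.

\section{The mode equation}\label{sec:mode}

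We use the dimensionless variables of Ref.~\cite{PPP}. The fluid time
$t$ and the conformal time $\eta$ are related by
$\dd\eta=a^{3\omega-1}\dd t$, with derivatives denoted by a dot and a
prime respectively. As in Refs.~\cite{tens,PPP,MMP}, the perturbations
do not react on the background, and our starting point is
\begin{equation}
\mu''+\left(k^2+2\Ka-\frac{a''}{a}\right)\mu=0,
\end{equation}
where $a$ is the Bohmian scale factor and $\Ka$ the spatial curvature.
Setting $\mu=\sqrt3\,\lP\,ah$, with $\lP^2=8\pi G/3$, we write this as
\begin{equation}\label{hPi}
h'=\frac{\Pi}{a^2},\qquad \Pi'=-(k^2+2\Ka)\,a^2h ,
\end{equation}
which makes sense for any positive continuous $a$.

For $\Ka=0$, the vacuum modes $h_{\rm in}$ and $h_{\rm out}$ are defined
by
\begin{equation}\label{vac}
Y\equiv\begin{pmatrix}\sqrt k\,ah\\ \Pi/(\sqrt k\,a)\end{pmatrix}
=\ex^{-ik\eta}\begin{pmatrix}1\\-i\end{pmatrix}+o(1)
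\end{equation}
as $\eta\to-\infty$ and $\eta\to+\infty$ respectively. Their existence
is shown below. The power spectrum, normalized as in Ref.~\cite{PPP},
and the Bogoliubov coefficients are given by
\begin{equation}\label{PS}
k^3\mathcal P_h=\frac{6\lP^2}{\pi^2}\,k^3|h_{\rm in}|^2,\qquad
h_{\rm in}=\alpha_kh_{\rm out}+\beta_kh_{\rm out}^* .
\end{equation}
We assume $-\frac13<\omega<1$ throughout, and use the positive constants
\begin{equation}
p=\frac{2}{1+3\omega},\qquad \nu=p-\frac12,\qquad q=\frac1{2\nu},\qquad
c=\frac32(1-\omega)=\frac1{pq}.
\end{equation}

\section{The Bohmian trajectories of a general state}\label{sec:traj}

\subsection{Flat spatial sections}

In the variable $\chi=a^c/c$, and after a complex conjugation which
restores the usual sign, the background wave function obeys
\begin{equation}\label{schr}
i\frac{\partial\varphi}{\partial t}=\hat H\varphi,\qquad
\hat H=\frac14\left(-\frac{\partial^2}{\partial\chi^2}
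+\frac{\gamma^2-\frac14}{\chi^2}\right),\qquad \chi>0,
\end{equation}
with the boundary behavior $\chi^{\gamma+1/2}$. The Gaussian of
Ref.~\cite{PPP} belongs to $\gamma=-\frac12$, the Neumann condition. We
also allow any $\gamma>0$, with $\hat H$ the Friedrichs extension. This
covers the Dirichlet condition ($\gamma=\frac12$), and the repulsive
potentials produced by other orderings or by affine
quantization~\cite{BGM,MM,MMP}. A normalized state will be called
\emph{admissible} if, at $t=0$,
\begin{equation}
\langle\hat H\rangle+\langle\chi^2\rangle<\infty .
\end{equation}
Gaussians and all finite superpositions of the coherent states of
Ref.~\cite{MMP} are admissible.

In one dimension, the probability to the left of a Bohmian trajectory is
conserved~\cite{quant}. We thus label the trajectories by $u\in(0,1)$,
and define $\chi_u(t)$ as the smallest solution of
\begin{equation}\label{quant}
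\int_0^{\chi_u(t)}|\varphi(\chi,t)|^2\,\dd\chi=u .
\end{equation}
Where $\varphi$ is smooth and nonzero, differentiation returns the
guidance equation
$\dot\chi=\frac12{\rm Im}(\partial_\chi\varphi/\varphi)$. The Born
measure is $\dd u$. ``Almost every'' refers to this measure, and an
overbar denotes the corresponding average.

\subsubsection{Reduction to a periodic motion}

The conformal symmetry of Eq.~(\ref{schr}) allows the well known
substitution~\cite{lens}
\begin{equation}
t=\tan\theta,\qquad \xi=\chi\cos\theta,\qquad
\varphi=\sqrt{\cos\theta}\;\ex^{i\chi^2\sin\theta\cos\theta}\,
\Phi(\xi,\theta),
\end{equation}
which gives
\begin{equation}\label{osc}
i\frac{\partial\Phi}{\partial\theta}=(\hat H+\xi^2)\Phi ,
\end{equation}
with $\hat H$ now acting on $\xi$. The general solution is
\begin{equation}\label{Lag}
\Phi=\sum_{n\ge0}b_n\,\ex^{-i(2n+\gamma+1)\theta}e_n(\xi),\qquad
e_n\propto\xi^{\gamma+1/2}L_n^{\gamma}(2\xi^2)\,\ex^{-\xi^2},
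\end{equation}
where the $e_n$ are orthonormal. It is defined for all real $\theta$,
and $|\Phi|^2$ has period $\pi$. Hence
\begin{equation}\label{chixi}
\chi_u(t)=\sqrt{1+t^2}\;\xi_u(\arctan t),
\end{equation}
where $\xi_u(\theta)$, defined from $|\Phi|^2$ as in Eq.~(\ref{quant}),
has period $\pi$.

We need to know that $\xi_u$ is positive and sufficiently regular. For
$\gamma>0$, Hardy's inequality
$\|\Phi/\xi\|\le2\|\partial_\xi\Phi\|$ yields
\begin{equation}\label{Hardy}
\min(1,4\gamma^2)\,\|\partial_\xi\Phi\|^2\le4\langle\hat H\rangle,
\qquad \gamma^2\|\Phi/\xi\|^2\le4\langle\hat H\rangle ,
\end{equation}
and the first relation is an equality for $\gamma=-\frac12$. Since
$\langle\hat H+\xi^2\rangle$ is finite and conserved,
$\|\partial_\xi\Phi\|\le B$ for some constant $B$. It follows that
$|\Phi|^2\le2\|\Phi\|\|\partial_\xi\Phi\|\le2B$, so that
$\xi_u\ge u/(2B)>0$.

The regularity follows from two standard facts (Ref.~\cite{AGS},
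Theorems 8.3.1 and 6.0.2). A weakly continuous family of probability
densities obeying $\partial_\theta\rho+\partial_\xi j=0$ moves, in the
quadratic Wasserstein distance, with speed at most
$(\int j^2/\rho\,\dd\xi)^{1/2}$. On the line, this distance is the
$L^2(\dd u)$ distance between the quantile functions. Here
$\rho=|\Phi|^2$ and $j=\frac12{\rm Im}(\Phi^*\partial_\xi\Phi)$, with no
flux through the origin, so
\begin{equation}
\int_0^1|\xi_u(\theta_1)-\xi_u(\theta_2)|^2\,\dd u\le
\frac{B^2}{4}(\theta_1-\theta_2)^2 .
\end{equation}
The difference quotients in $\theta$ are therefore bounded in
$L^2(\dd u\,\dd\theta)$ over a period, and $\partial_\theta\xi_u$
belongs to that space. By Fubini's theorem, almost every $\xi_u$ is
absolutely continuous in $\theta$, with a square integrable
derivative.\footnote{We take the continuous representative. At each
fixed $\theta$ it agrees with the original function for almost every
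$u$, since both are continuous curves in $L^2(\dd u)$.} From now on we
consider such a trajectory, and drop the label $u$ when it is not
needed.

\subsubsection{Asymptotic behaviors}

The two numbers that will determine the spectrum are
\begin{equation}\label{EI}
E=v^2,\quad v=\xi(\pm\pi/2),\qquad\hbox{and}\qquad
I=\int_{-\infty}^{\infty}\frac{\dd t}{\chi^2}
=\int_{-\pi/2}^{\pi/2}\frac{\dd\theta}{\xi^2}.
\end{equation}
Both are finite and positive. Equation~(\ref{chixi}) gives
$\chi\simeq v|t|$, and periodicity forces the same $v$ in the
contracting and the expanding phases, however asymmetric the bounce.
Thus $E$ is the constant of the Friedmann equation $\dot\chi^2=E$ of the
two classical asymptotes.

The distribution of $E$ is that of $\hat H$ in the state $\varphi$.
Indeed, the unitary Hankel transform with kernel
$2\sqrt{v\chi}\,J_\gamma(2v\chi)$ turns $\hat H$ into multiplication by
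$v^2$ and sends $e_n$ to $(-1)^ne_n$. By Eq.~(\ref{Lag}), it maps the
initial state to $\Phi(v,\pi/2)$, up to a phase.

Write $\chi=v|t|\ex^{f}$, so that $f\to0$ as $|t|\to\infty$. The region
$|t|>T$ corresponds to a range of $\theta$ shorter than $2/T$. The
Cauchy--Schwarz inequality then gives
$\int_{|t|>T}|\dot f|\,\dd t=O(T^{-1/2})$. We fix any $\sigma$ with
\begin{equation}\label{sigma}
0<\sigma<\min(\nu,1),
\end{equation}
which is the same as $0<\sigma q<\min(\frac12,q)$. Integrating
$\dd\eta=(c\chi)^{q-1}\dd t$ from $\eta=t=0$, we obtain
\begin{equation}
|\eta|=\frac{(cv)^{q-1}}{q}\,|t|^q\left[1+O(|t|^{-\sigma q})\right],
\qquad
\frac{\dot\eta}{\eta}=\frac qt\left[1+O(|t|^{-\sigma q})\right].
\end{equation}
Since $a=(c\chi)^{pq}$, the function $g=\ln a-p\ln(v|\eta|/p)$ tends to
zero and satisfies $\dot g=pq\dot f+O(|t|^{-1-\sigma q})$. Therefore
\begin{equation}\label{aeta}
a=A|\eta|^p\,\ex^{g},\qquad A=\left(\frac vp\right)^p,\qquad
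g(\pm\infty)=0,\qquad
\int_{|\eta|>L}|g'|\,\dd\eta=O(L^{-\sigma})\quad(L\ge1).
\end{equation}
We also have $\dd\eta/a^2=\dd t/(c\chi)^2$, so that
\begin{equation}\label{J}
J\equiv\int_{-\infty}^{\infty}\frac{\dd\eta}{a^2}=\frac{I}{c^2}.
\end{equation}
No assumption has been made on $a''/a$, or on the number of minima of
$a$.

As an example, an initial state proportional to $e_n(\chi/\sqrt{t_0})$
spreads without changing shape, and its trajectories are
\begin{equation}\label{hyp}
\chi=\chi_0\sqrt{1+t^2/t_0^2},\qquad E=\frac{\chi_0^2}{t_0^2},\qquad
I=\frac{\pi}{t_0E}.
\end{equation}
The Gaussian of Ref.~\cite{PPP} is the case $n=0$, $\gamma=-\frac12$.

\subsection{Closed spatial sections}

For $\Ka=+1$ and radiation, the background equation is Eq.~(\ref{osc})
itself, with $\xi=a$ and $\theta=\eta$. All trajectories have period
$\pi$. The states leading to Eq.~(\ref{hyp}), with $t_0$ renamed
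$\eta_0$, give the cyclic solution of Ref.~\cite{PPP},
\begin{equation}\label{aclosed}
a^2=\eta_0^2+(1-\eta_0^2)\sin^2\eta .
\end{equation}
We have dropped a constant factor, which does not affect the equation
for $h$. We may assume $0<\eta_0\le1$, since a shift of $\eta$ by
$\pi/2$ exchanges $\eta_0$ and $1/\eta_0$. Then $\eta_0$ is the ratio of
the smallest to the largest scale factor.

\section{Propagation of the tensor modes}\label{sec:prop}

\subsection{Power spectrum for flat spatial sections}

The long wavelength expansion suggests that $\Pi$ is conserved outside
the Hubble radius, so that $h$ changes by $\Pi J$ across the bounce.
This mechanism is familiar~\cite{MFB,PPP,VP}. We now show that
Eq.~(\ref{aeta}) suffices to justify it, with a controlled error. In
this subsection $0<k\le1$, and the constants $C$ and those implied by
$O(\cdot)$ depend on the trajectory, on $\omega$ and on $\sigma$, but
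not on $k$ or $\eta$.

\subsubsection{Vacuum modes}

Consider first $\eta>0$, and let $s=k\eta$. The vector $Y$ obeys
\begin{equation}\label{Yeq}
Y'=\begin{pmatrix}p/\eta&k\\-k&-p/\eta\end{pmatrix}Y+g'DY,\qquad
D={\rm diag}(1,-1).
\end{equation}
For $g=0$, the solution satisfying Eq.~(\ref{vac}) is
\begin{equation}\label{Y0}
Y_0(s)=\ex^{-i\pi p/2}\sqrt{\frac{\pi s}{2}}
\begin{pmatrix}H^{(2)}_\nu(s)\\-H^{(2)}_{\nu+1}(s)\end{pmatrix}.
\end{equation}
Let $R(s,s_1)$ be the propagator of the $g=0$ equation, and set
$w(s)=\max(1,s^{-p})$. Then
\begin{equation}
|Y_0(s)|\le Cw(s),\qquad \|R(s,s_1)\|\le C\,\frac{w(s)}{w(s_1)}\quad
(s\le s_1).
\end{equation}
For arguments larger than one, this holds because the fundamental matrix
$(Y_0,Y_0^*)$ is bounded and has a constant nonzero determinant. For
arguments smaller than one, it holds because the off-diagonal part of
Eq.~(\ref{Yeq}) is a rotation, so that $|\dd\ln|Y|/\dd s|\le p/s$ when
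$g=0$. The mixed case follows by composition.

The out mode is the solution of
\begin{equation}
Y(\eta)=Y_0(k\eta)-\int_\eta^\infty
R(k\eta,k\eta_1)\,g'(\eta_1)\,D\,Y(\eta_1)\,\dd\eta_1 .
\end{equation}
The $n$th term of the iteration is at most
$Cw(k\eta)(C\int_\eta^\infty|g'|)^n/n!$. The series converges, the mode
exists, and Eq.~(\ref{aeta}) gives
\begin{equation}\label{Yest}
|Y(\eta)-Y_0(k\eta)|\le C\,w(k\eta)\,\eta^{-\sigma}\qquad(\eta\ge1).
\end{equation}

\subsubsection{Crossing the bounce}

For $1\le\eta\le1/k$, Eq.~(\ref{Yest}) implies $|\Pi|\le Ck^{-\nu}$, and
also $|h(1/k)|\le Ck^{\nu}$. We integrate $h'=\Pi/a^2$ from $1/k$ down
to $1$. On $[0,1]$ the coefficients of Eq.~(\ref{hPi}) are bounded, so
we obtain
\begin{equation}\label{hest}
|h(\eta)|\le Ck^{-\nu}(1+\eta)^{-2\nu}\qquad(0\le\eta\le1/k).
\end{equation}
Thus $a^2|h|\le Ck^{-\nu}(1+\eta)$. For $1\le L\le1/k$, the equation for
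$\Pi$ then shows that $\Pi$ varies by $O(k^{2-\nu}L^2)$ on $[0,L]$. Its
value at $L$ follows from Eqs.~(\ref{aeta}), (\ref{Y0}), (\ref{Yest})
and the expansion
$H^{(2)}_{\nu+1}(s)=(i/\pi)\Gamma(\nu+1)(2/s)^{\nu+1}[1+O(s^2)]$, which
is valid for $\nu>0$. Altogether, on $[0,L]$,
\begin{equation}\label{Pi0}
\Pi=\Pi_0\left[1+O(L^{-\sigma}+k^2L^2)\right],\qquad
\Pi_0=-i\,\ex^{-i\pi p/2}\,\frac{2^p\,\Gamma(\nu+1)}{\sqrt\pi}\,
A\,k^{-\nu}.
\end{equation}
We choose $L=k^{-2/(2+\sigma)}$. Both errors are then $O(k^\delta)$,
where
\begin{equation}\label{delta}
\delta=\frac{2\sigma}{2+\sigma}>0 .
\end{equation}

Let $J_\pm$ be the contributions of $\pm\eta>0$ to $J$. We use
$h(0)=h(L)-\int_0^L\Pi\,a^{-2}\dd\eta$, together with Eq.~(\ref{hest}),
$\int_L^\infty a^{-2}\dd\eta=O(L^{-2\nu})$ and $2\nu>\sigma$. This gives
the out mode at $\eta=0$. The in mode follows by applying the same
argument to $a(-\eta)$ and conjugating:
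\begin{equation}\label{data}
\begin{pmatrix}h_{\rm out}\\ \Pi_{\rm out}\end{pmatrix}_{\eta=0}
=\Pi_0\left[\begin{pmatrix}-J_+\\1\end{pmatrix}+O(k^\delta)\right],
\qquad
\begin{pmatrix}h_{\rm in}\\ \Pi_{\rm in}\end{pmatrix}_{\eta=0}
=-\Pi_0^*\left[\begin{pmatrix}J_-\\1\end{pmatrix}+O(k^\delta)\right].
\end{equation}

To continue the in mode to $\eta>0$, we put Eq.~(\ref{hPi}) in integral
form,
\begin{equation}\label{volt}
h(\eta)=h(0)+\Pi(0)\int_0^\eta\frac{\dd\eta_1}{a^2}
-(k^2+2\Ka)\int_0^\eta F(\eta,\eta_1)h(\eta_1)\,\dd\eta_1,\qquad
F=a^2(\eta_1)\int_{\eta_1}^\eta\frac{\dd\eta_2}{a^2}.
\end{equation}
By Eq.~(\ref{aeta}), $0\le F\le C(1+\eta_1)$. Gronwall's inequality
gives $|h_{\rm in}|\le C|\Pi_0|$ up to $\eta=1/k$, which in turn bounds
the last term of Eq.~(\ref{volt}). Hence
\begin{equation}\label{plateau}
h_{\rm in}(\eta)=-\Pi_0^*J
\left[1+O(k^\delta+\eta^{-2\nu}+k^2\eta^2)\right]
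\qquad(1\le\eta\le1/k).
\end{equation}
The mode is therefore frozen for $1\ll\eta\ll1/k$. We evaluate the
spectrum in this range, for definiteness at $\eta=L$.

\subsubsection{Index and amplitude}

We insert Eqs.~(\ref{J}), (\ref{Pi0}) and (\ref{plateau}) into
Eq.~(\ref{PS}), and Eq.~(\ref{data}) into the conserved Wronskian
$2i\beta_k=h_{\rm out}\Pi_{\rm in}-h_{\rm in}\Pi_{\rm out}$. This proves
our first result.

\emph{Let $-\frac13<\omega<1$, and let $\gamma>0$ or $\gamma=-\frac12$.
For every admissible state and almost every trajectory, as $k\to0$,}
\begin{align}
k^3\mathcal P_h&=\frac{6\,\Gamma(\nu+1)^2(1+3\omega)^{2p}}{\pi^3c^4}\;
\lP^2\,E^pI^2\;k^{\nT}\left[1+O(k^\delta)\right],\qquad
\nT=3-2\nu=\frac{12\omega}{1+3\omega},\label{main}\\
|\beta_k|&=\frac{\Gamma(\nu+1)^2(1+3\omega)^{2p}}{2\pi c^2}\;
E^pI\;k^{-2\nu}\left[1+O(k^\delta)\right],\label{beta}
\end{align}
\emph{where $E$ and $I$ are defined by Eq.~(\ref{EI}), and $\delta$ by
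Eqs.~(\ref{sigma}) and (\ref{delta}).}

Since $I$ is the integral of a positive function, interference cannot
cancel the leading term. Superpositions such as those of
Ref.~\cite{MMP} can change the amplitude and the shape of the spectrum
at finite $k$, but not its infrared slope. Radiation, which had to be
excluded from the matching calculation of Ref.~\cite{PPP}, needs no
separate treatment.

For the trajectories (\ref{hyp}), let $a_0=(c\chi_0)^{1/c}$ and
$\bar k_0=a_0^{1-3\omega}/t_0$. Then $A=a_0(\bar k_0/2\nu)^p$ and
$J=\pi/(\bar k_0a_0^2)$, and the leading term becomes
\begin{equation}
k^3\mathcal P_h\simeq\frac6\pi\,\Gamma(\nu)^2\,\nu^{1-2\nu}
\left(\frac{\lP\bar k_0}{a_0}\right)^2
\left(\frac{k}{\bar k_0}\right)^{\nT}.
\end{equation}
This is $\frac23(\lP/t_0)^2$ for dust and $6(\lP k/a_0)^2$ for
radiation. In the latter case $|\beta_k|\simeq\pi/(2k\eta_0)$, twice the
value given by the Dirac approximation to the potential in
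Ref.~\cite{PPP}. That approximation treats $\mu$ as constant across the
barrier, whereas $\mu$ changes there by a factor of order one however
small $\eta_0$ is.

\subsection{Sum rule and bounds on the amplitude}

The state enters Eq.~(\ref{main}) only through the square of
$\mathcal A=E^{p/2}I$. We already know that $E$ is distributed as
$\hat H$, and we now turn to $I$.

Suppose first that $\gamma>0$. Exchanging two positive integrals gives
$\overline I=\int_{-\pi/2}^{\pi/2}\|\Phi/\xi\|^2\dd\theta$. By the
second bound in Eq.~(\ref{Hardy}), the series (\ref{Lag}) divided by
$\xi$ converges in norm, uniformly in $\theta$, so we may integrate term
by term. The cross terms carry a factor $\ex^{2i(n-n')\theta}$ and drop
out. For the diagonal terms, the identity
$L_n^\gamma=\sum_{l\le n}L_l^{\gamma-1}$ and orthogonality give
\begin{equation}
\int_0^\infty x^{\gamma-1}\ex^{-x}(L_n^\gamma)^2\,\dd x
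=\sum_{l=0}^n\frac{\Gamma(l+\gamma)}{l!}
=\frac{\Gamma(n+\gamma+1)}{\gamma\,n!}
=\frac1\gamma\int_0^\infty x^{\gamma}\ex^{-x}(L_n^\gamma)^2\,\dd x .
\end{equation}
With $x=2\xi^2$, this says that $\|e_n/\xi\|^2=2/\gamma$ for all $n$.
Hence, \emph{for every admissible state},
\begin{equation}\label{sum}
\overline I=\frac{2\pi}{\gamma}.
\end{equation}
As a statement about $\int\langle\chi^{-2}\rangle\dd t$, this identity
is known from smoothing estimates for the Schr\"odinger
equation~\cite{Simon}. Equation~(\ref{main}) turns it into a constraint
on gravitational waves.

Because trajectories do not cross, $E_u$ is nondecreasing in $u$ and
$I_u$ is nonincreasing. In particular $uI_u\le\overline I$, and
Chebyshev's inequality for oppositely ordered functions gives
$\overline{E^{p/2}I}\le\overline{E^{p/2}}\;\overline I$. We can also
apply the Cauchy--Schwarz inequality to $I=\mathcal A\,E^{-p/2}$. We
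conclude that, \emph{for $\gamma>0$ and every admissible state},
\begin{equation}\label{bounds}
I_u\le\frac{2\pi}{\gamma u},\qquad
\overline{\mathcal A}\le\frac{2\pi}{\gamma}\langle\hat H^{p/2}\rangle,
\qquad
\overline{\mathcal A^2}\ge\left(\frac{2\pi}{\gamma}\right)^2
\frac1{\langle\hat H^{-p}\rangle}.
\end{equation}
The last two bounds involve only the energy distribution, and are empty
if the relevant moment diverges. They are insensitive to the relative
phases of the energy components, and hence to the times at which these
components bounce.

For radiation ($p=1$), the last bound is an equality for the states
(\ref{hyp}), since $I\propto1/E$ for them. These states therefore have
the least mean infrared power coefficient among all admissible states
with the same $\langle\hat H^{-1}\rangle$. The second bound is
asymptotically sharp at large $\gamma$, for every $\omega$. Indeed, for
the state (\ref{hyp}) with $n=0$, the variable $2t_0E$ has a Gamma
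distribution of shape $\gamma+1$, and the ratio of the two sides is
$\gamma/(\gamma+p/2)$.

For $\gamma=-\frac12$, the quantization of Ref.~\cite{PPP}, the Gaussian
gives $I_u\simeq8/u^2$ as $u\to0$, and $\overline I$ diverges. A
universal bound nevertheless survives. Equation~(\ref{quant}) implies
$u\le\chi_u\sup_\chi|\varphi|^2$, so that
$u^2I_u\le\int\sup_\chi|\varphi|^4\,\dd t$. The even extension of
$\varphi$ has squared norm $2$, and evolves freely on the line with a
kernel of modulus $(\pi|t|)^{-1/2}$. We use the usual duality argument
for Strichartz estimates~\cite{GV}. For a test function $z(\chi,t)$ on
the line, with $Z(t)=\int|z|\,\dd\chi$,
\begin{equation}
\left\|\int\ex^{it\hat H}z(t)\,\dd t\right\|^2
\le\iint\frac{Z(t)Z(t')}{\sqrt{\pi|t-t'|}}\,\dd t\,\dd t'
\le\frac{\Gamma(1/4)}{\sqrt\pi\,\Gamma(3/4)}\,\|Z\|_{4/3}^2 ,
\end{equation}
where the last step is the sharp Hardy--Littlewood--Sobolev
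inequality~\cite{Lieb}. By duality,
$(\int\sup_\chi|\varphi|^4\dd t)^{1/2}$ is at most twice the constant on
the right. Thus, \emph{for $\gamma=-\frac12$ and every admissible
state},
\begin{equation}
I_u\le\frac4\pi\left[\frac{\Gamma(1/4)}{\Gamma(3/4)}\right]^2
\frac1{u^2}<\frac{11.2}{u^2}.
\end{equation}
The Gaussian shows that the power of $u$ is optimal, and that the
constant is within a factor $1.4$ of the best possible.

\subsection{Stability for closed spatial sections and radiation}

On the three-sphere $k^2=m^2-3$, with $m=3,4,\dots$, and
Eq.~(\ref{hPi}) becomes
\begin{equation}\label{Hill}
(a^2h')'+\Lambda\,a^2h=0
\end{equation}
with $\Lambda=\kappa^2\equiv m^2-1$ and $a$ given by
Eq.~(\ref{aclosed}). Equivalently,
\begin{equation}\label{Hillmu}
\mu''+(\Lambda+1-V)\mu=0,\qquad
V=1+\frac{a''}a=\frac{\eta_0^2}{a^4}\ge\eta_0^2 .
\end{equation}
A single deep bounce strongly amplifies the low harmonics, as found in
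Ref.~\cite{PPP}. Whether the effects of many bounces add up depends on
the phase gained between them. This is a question for Floquet theory, as
in other oscillating models, where resonances do occur~\cite{SHU}.

\subsubsection{Location of the harmonics}

Regard $\Lambda$ as a parameter, and let
$\Lambda_0<\Lambda_1\le\Lambda_2<\Lambda_3\le\cdots$ be the eigenvalues
of Eq.~(\ref{Hill}) on functions of period $2\pi$, counted with
multiplicity. The oscillation theorem (Ref.~\cite{MW}, Theorem 2.1)
states that the transfer matrix $M$ over one period $\pi$ satisfies
$|{\rm tr}\,M|<2$ exactly on the intervals
$(\Lambda_{2l},\Lambda_{2l+1})$. All solutions are bounded there.

Let $h$ be a real trigonometric polynomial of degree at most $m-1$. Then
$y=h\sin\eta$ has degree at most $m$. Integrating by parts over
$[0,2\pi]$ and using Parseval's identity, we find
\begin{equation}
\oint h'^2\sin^2\eta=\oint(y'^2-y^2)\le(m^2-1)\oint h^2\sin^2\eta,
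\qquad \oint h'^2\le(m-1)^2\oint h^2 .
\end{equation}
We add these with weights $1-\eta_0^2$ and $\eta_0^2$. Since
$(m-1)^2=m^2-1-2(m-1)$ and $a\le1$, this gives
\begin{equation}
\oint a^2h'^2\le\left[m^2-1-2\eta_0^2(m-1)\right]\oint a^2h^2 .
\end{equation}
These polynomials form a space of dimension $2m-1$, so the min--max
principle bounds $\Lambda_{2m-2}$ by the bracket.

On the other hand, the numbers $\Lambda_l+1$ are the eigenvalues of
$-\dd^2/\dd\eta^2+V$. Those of $-\dd^2/\dd\eta^2$ are
$0,1,1,4,4,\dots$, and $V\ge\eta_0^2$, so
$\Lambda_{2m-1}+1\ge m^2+\eta_0^2$. Combining the two bounds,
\begin{equation}
\Lambda_{2m-2}+2\eta_0^2(m-1)\;\le\;m^2-1\;\le\;\Lambda_{2m-1}-\eta_0^2 .
\end{equation}
The $m$th harmonic thus lies strictly inside the $m$th stability band,
for every $\eta_0$.

\subsubsection{Uniform bound on the energy}

It remains to exclude an amplification that grows with $m$. For
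$m^2>\max V$, set $\Omega=\sqrt{m^2-V}$, $X_1=\Omega^{1/2}\mu$ and
$X_2=X_1'/\Omega$. Equation~(\ref{Hillmu}) becomes
\begin{equation}
X_1'=\Omega X_2,\qquad
X_2'=-\left[\Omega+\Omega^{-1/2}(\Omega^{-1/2})''\right]X_1 ,
\end{equation}
where the second term in the bracket is $O(m^{-3})$ at fixed $\eta_0$.
In these variables, $M$ differs by $O(m^{-3})$ from a rotation through
\begin{equation}
\zeta=\int_0^\pi\Omega\,\dd\eta
=m\pi-\frac1{2m}\int_0^\pi V\,\dd\eta+O(m^{-3}).
\end{equation}
The integral of $V$ is positive, so $|\sin\zeta|$ is exactly of order
$1/m$.

Write $M=\cos\vartheta+M_0$ with $M_0$ traceless. As $\det M=1$, we have
$\sin^2\vartheta=\det M_0=\sin^2\zeta+O(m^{-4})>0$, while
$\|M_0\|=|\sin\zeta|+O(m^{-3})$. The Cayley--Hamilton theorem gives
\begin{equation}
M^n=\cos n\vartheta+\frac{\sin n\vartheta}{\sin\vartheta}\,M_0 .
\end{equation}
Since $\|M_0\|/|\sin\vartheta|\to1$, it follows that $\|M^n\|\le3$ for
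all integers $n$ once $m$ is large. The evolution within a period is
also uniformly bounded, and $m|X|^2$ is comparable to
$a^2(|h'|^2+\kappa^2|h|^2)$ uniformly in $m$. The finitely many
remaining harmonics were shown above to be bounded. We have proved our
second result.

\emph{For every $\eta_0>0$ there is a constant $C(\eta_0)$ such that any
tensor perturbation of finite energy
$\mathcal E=\sum_{\rm modes}a^2(|h'|^2+\kappa^2|h|^2)$ on the background
(\ref{aclosed}) satisfies}
\begin{equation}\label{stable}
\mathcal E(\eta_2)\le C(\eta_0)\,\mathcal E(\eta_1)\qquad
\hbox{\emph{for all $\eta_1$ and $\eta_2$.}}
\end{equation}

Equation~(\ref{aclosed}) also describes the classical closed universe
with radiation and a massless ghost field, whose static member was
examined for inhomogeneous stability by Barrow and Tsagas~\cite{BT}. The
bound (\ref{stable}) applies to its oscillations of any amplitude.
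Moreover, the argument for large $m$ works for any positive $C^4$
trajectory of period $\pi$, because
$\int_0^\pi V\dd\eta=\pi+\int_0^\pi(a'/a)^2\dd\eta>0$. On such a
trajectory, whatever the wave function, at most finitely many harmonics
can be unstable.

\subsubsection{Graviton number for a deep bounce}

Finally, we compute how large the bounded amplification becomes when
$\eta_0\to0$ at fixed $m$. Let $(h_{\rm e},\Pi_{\rm e})$ and
$(h_{\rm o},\Pi_{\rm o})$ be the even and odd solutions, equal to
$(1,0)$ and $(0,1)$ at the bounce, so that
$h_{\rm e}\Pi_{\rm o}-h_{\rm o}\Pi_{\rm e}=1$. In the variables
$(\sqrt\kappa\,h,\Pi/\sqrt\kappa)$, the transfer matrix between the
maximal expansions at $\eta=\mp\pi/2$ is
\begin{equation}\label{Mdeep}
M=\begin{pmatrix}
h_{\rm e}\Pi_{\rm o}+h_{\rm o}\Pi_{\rm e}&2\kappa\,h_{\rm e}h_{\rm o}\\
2\Pi_{\rm e}\Pi_{\rm o}/\kappa&h_{\rm e}\Pi_{\rm o}+h_{\rm o}\Pi_{\rm e}
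\end{pmatrix}_{\eta=\pi/2}
\equiv\begin{pmatrix}\cos\vartheta&r\sin\vartheta\\
-r^{-1}\sin\vartheta&\cos\vartheta\end{pmatrix}.
\end{equation}
If a mode is in its instantaneous ground state at one maximal expansion,
its mean occupation number $n$ cycles later is
\begin{equation}\label{N}
N_m(n)=\frac14\left\{{\rm tr}\left[(M^n)^{\rm T}M^n\right]-2\right\}
=\frac14\left(r-\frac1r\right)^2\sin^2n\vartheta .
\end{equation}

We apply Eq.~(\ref{volt}) on $[0,\pi/2]$, where $a$ increases and hence
$0\le F\le\eta-\eta_1$. The inhomogeneous term is $1$ for $h_{\rm e}$.
For $\eta_0h_{\rm o}$ it is $\arctan(\eta_0^{-1}\tan\eta)$, which tends
boundedly to $\pi/2$. Dominated convergence in the iterated series
gives, for $\eta>0$,
\begin{equation}\label{lim}
(h_{\rm e},\Pi_{\rm e})\to(U,U'\sin^2\eta),\qquad
\eta_0(h_{\rm o},\Pi_{\rm o})\to\frac\pi2(U,U'\sin^2\eta),\qquad
U=\frac{\sin m\eta}{m\sin\eta},
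\end{equation}
since $U$ is the bounded solution for $a=\sin\eta$ with $U(0)=1$. At
$\eta=\pi/2$ either $U$ or $U'$ vanishes, so one more relation is
needed. We have $(a^2U')'+\kappa^2a^2U=\eta_0^2(U''+\kappa^2U)$, and
Green's identity yields
\begin{equation}\label{Green}
\left[U\Pi_{\rm e}-U'h_{\rm e}\right]_{\pi/2}
=-\eta_0^2\int_0^{\pi/2}h_{\rm e}\,(U''+\kappa^2U)\,\dd\eta
\simeq-\frac{\pi\kappa^2}{3m}\,\eta_0^2 .
\end{equation}
In the last step we used
$U=m^{-1}\sum_{l=0}^{m-1}\ex^{i(m-1-2l)\eta}$, which shows that $U^2$
and $U'^2$ have mean values $1/m$ and $\kappa^2/(3m)$.

Equations~(\ref{lim}), (\ref{Green}) and the Wronskian determine all
four values at $\pi/2$. Up to a common sign, they are
\begin{equation}
(h_{\rm e},\Pi_{\rm e},h_{\rm o},\Pi_{\rm o})\simeq
\begin{cases}
\left(\dfrac1m,\;-\dfrac{\pi\kappa^2\eta_0^2}{3},\;
\dfrac{\pi}{2m\eta_0},\;m\right),&m\hbox{ odd},\\[3mm]
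\left(\dfrac{\pi\kappa^2\eta_0^2}{3m},\;1,\;-1,\;
\dfrac{\pi}{2\eta_0}\right),&m\hbox{ even}.
\end{cases}
\end{equation}
Substitution into Eq.~(\ref{Mdeep}) gives
\begin{equation}
\sin^2\vartheta\simeq\frac{2\pi^2(m^2-1)}{3m}\,\eta_0,\qquad
\frac14\left(r-\frac1r\right)^2\simeq\frac{3}{8m^3\eta_0^3}\times
\begin{cases}1,&m\hbox{ odd},\\(1-m^{-2})^{-2},&m\hbox{ even}.\end{cases}
\end{equation}
By Eq.~(\ref{N}), the first bounce creates of order $(m\eta_0)^{-2}$
gravitons per mode, and their number at first grows as $n^2$. The growth
stops at a value of order $(m\eta_0)^{-3}$, after about
$[3m/(8\kappa^2\eta_0)]^{1/2}$ cycles, and the following bounces
reabsorb the gravitons.

\section{Conclusion}\label{sec:conc}

For flat sections, the index $\nT=12\omega/(1+3\omega)$ holds for almost
every trajectory of every state of finite energy and finite spread, in
all the quantizations considered. The leading amplitude is given by
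Eq.~(\ref{main}), and depends on the state only through $E^pI^2$. For
$\gamma>0$ the mean of $I$ is fixed by the ordering parameter alone, and
in every case $I$ obeys a state independent bound at each confidence
level. Within this framework, any signature of the background wave
function other than an overall normalization must be sought away from
the infrared limit.

For closed sections and radiation, the cyclic solution of
Ref.~\cite{PPP} is linearly stable against tensor perturbations,
uniformly in the harmonic and for all time. The bound on the
amplification is large for a deep bounce, so linear theory requires
correspondingly small initial data.

These results concern the linear mode equation on a Bohmian trajectory,
and apply as long as the perturbations remain small. They include
neither backreaction nor entanglement with the background. The limit
$k\to0$ is taken on each trajectory, so the averages in
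Eq.~(\ref{bounds}) are those of the leading coefficient. We have not
treated open sections or scalar modes, and we leave open the stability
of the lowest closed harmonics on trajectories other than
(\ref{aclosed}).

\end{document}
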